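\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\gm}{\mathfrak{m}}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ord}{ord}

\begin{document}
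\title{Zeta functions and monodromy modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Monodromy Conjecture holds modulo $p$, in every
dimension and for arbitrary singularities. The normalized polar parts of a
twisted Igusa zeta function are $p$-integral for almost all $p$. We show
that they vanish modulo the primes above $p$, except along the hyperplanes
given by the log canonical model. Combined with a theorem of Budur, Shi and
Zuo, this yields Loeser's conjecture on Alexander modules for all polar
hyperplanes that survive reduction modulo $p$, and, for a single function,
the strong form involving the Bernstein--Sato polynomial. For the trivial
character we determine the surviving poles completely. The proof combines a
trace formula in coherent cohomology with a vanishing theorem obtained from
the minimal model program.
\end{abstract}

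\maketitle

\section{Introduction}

Let $f$ be a non-constant polynomial in $n$ variables over $\Z$, let $p$ be
a prime, and let $\chi$ be a character of $\F_p^{\times}$. Igusa's local
zeta function
$$Z(f,\chi;s)=\int_{\Z_p^n}\chi(\ac f(x))\,|f(x)|^s\,|dx|$$
is rational in $p^{-s}$; see \cite{DenefBour} for a survey. For large $m$,
its coefficients have a finite expansion
\begin{equation}\label{expansion}
p^n\int_{\val f(x)=m}\chi(\ac f(x))\,|dx|
=\sum_{c\in\Q_{>0}}\gamma_c(m)\,p^{-cm},
\end{equation}
where each $\gamma_c$ is a quasi-polynomial with algebraic values. It is
non-zero exactly when $-c$ is the real part of a pole. In its strong form,
the Monodromy Conjecture says that for almost all $p$,
$$\gamma_c=0\quad\text{unless}\quad b_f(-c)=0,$$
where $b_f$ is the Bernstein--Sato polynomial. Loeser extended the weak
form, concerning eigenvalues of monodromy, to tuples $F=(f_1,\dots,f_r)$.
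There the eigenvalues are replaced by the support of Sabbah's Alexander
modules \cite{Sabbah}. This extension was formulated by Nicaise
\cite{Nicaise}, who proved it for $n=2$.

The conjectures are known for curves \cite{Loeser}\cite{Nicaise}\cite{Tan}.
In higher dimension, the known results concern special singularities, such
as hyperplane arrangements \cite{DY}\cite{Wu} and simplicial nondegenerate
ones \cite{LPS}, or special poles, such as those of high order
\cite{NX}\cite{Esterov} and the remarkable poles of \cite{BLSZ}\cite{BSZ}.

In this paper, we make no assumption on the singularities or on the pole,
and we prove the predicted vanishing as a congruence. For almost all $p$,
the numbers $\gamma_c(m)$ are integral at every prime $\gp$ of $\bar\Q$
above $p$, and we show that
$$\gamma_c(m)\equiv 0\pmod{\gp}\quad\text{for all $m$, unless}\quad
b_f(-c)=0.$$
We call $-c$ a \emph{unit pole} if the congruence fails for some $m$. There
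is a corresponding notion for tuples, and we prove Loeser's conjecture for
all unit polar hyperplanes (Theorem \ref{main}).

The underlying geometric fact is that unit poles come from the log canonical
model. For curves, Veys showed that this model governs all poles
\cite{Veys}. This fails in higher dimension, already for $x^2+y^2+z^2$. Xu
proposed a zeta function built on dlt modifications \cite{Xu}, but it
depends on the chosen model \cite{NPV}. We show that, modulo $\gp$, Denef's
formula for the actual zeta function reduces in every dimension to a sum
over log canonical places of the log canonical model (Theorem
\ref{formula}). The passage from that model to the Bernstein--Sato
polynomial is not ours: it is a recent theorem of Budur, Shi and Zuo
\cite{BSZ}, whose paper is the closest earlier work. They apply it to the
remarkable poles, which are defined by the numerical data of a resolution.
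Unit poles need not be remarkable (Example \ref{example}).

The idea of deriving congruences for point counts from vanishing statements
is classical; see \cite{Fulton}\cite{Esnault}\cite{BBE}. Following an
invariant of the boundary through the steps of a minimal model program is
the method of de Fernex, Koll\'ar and Xu \cite{dFKX}, which was applied to
zeta functions in \cite{NX}. What is particular to our situation is that
the signs of the numbers $\nu_i-cN_i$ attached to a resolution play two
roles. They decide which terms of Denef's formula survive modulo $\gp$, and
they are exactly the signs needed to apply Kawamata--Viehweg vanishing on
each extremal contraction.

We do not prove the Monodromy Conjecture itself. Non-zero polar parts can be
divisible by $\gp$, and we do not locate such poles. In fact, for the
trivial character the only unit pole at a point is minus the log canonical
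threshold (Theorem \ref{trivial}); the other unit poles occur for
non-trivial characters. Our results restrict these characters, but we make
no claim about the Holomorphy Conjecture.

The paper is organized as follows. Section \ref{def} defines the reduction
of the zeta function and its unit poles. In Section \ref{alex}, we recall
the Alexander modules and the log canonical model, and we state the main
theorem. Section \ref{van} contains the vanishing theorem (Theorem
\ref{vanishing}), which is converted into a formula for the reduced zeta
function in Section \ref{form}. The main theorem is proved in Section
\ref{proofs}, and Section \ref{triv} treats the trivial character.

\section{Igusa local zeta functions modulo $p$}\label{def}

\subsection{}\label{notation}
Let $K$ be a number field, and let $X$ be a smooth, geometrically
irreducible affine $K$-variety of dimension $n$, with a gauge form $\omega$.
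Let $F=(f_1,\dots,f_r)$ be a tuple of non-zero regular functions on $X$. We
denote by $D$ the reduced zero divisor of $f_1\cdots f_r$, and assume that
it is non-empty. We fix an embedding of $K$ in $\C$, and view $\bar\Q$ as a
subfield of $\C$.

Let $\gP$ be a finite place of $K$, with completed valuation ring $R_\gP$
and residue field $k=\F_q$ of characteristic $p$. All objects defined over
$K$ are spread out over a localization of its ring of integers, and a bar
denotes their reduction modulo $\gP$. This makes sense for almost all $\gP$.
Let $\chi=(\chi_1,\dots,\chi_r)$ be a tuple of characters of $k^\times$. Let
$\Phi:\bar X(k)\to\Z$ be any function, viewed as a residual function on
$X(R_\gP)$. As in \cite{Nicaise}, we put
$$Z_\Phi(F,\chi;s)=\int_{X(R_\gP)}\Phi\,
\prod_{j=1}^r\chi_j(\ac f_j)\,|f_j|^{s_j}\,|\omega|,$$
where $\ac$ is the angular component with values in $k$.

\subsection{}
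Let $h:Y\to X$ be an embedded resolution over $K$. By this we mean that $h$
is projective and an isomorphism over $X\setminus D$, that $Y$ is smooth,
and that $E=h^{-1}(D)_{\rm red}$ has strict normal crossings. Let $E_i$,
$i\in I$, be the components of $E$ over $K$. Let
$N_i=(N_i^1,\dots,N_i^r)\neq0$ be the vector of orders of the $f_j$ along
$E_i$, and let $\nu_i-1$ be the order of $h^*\omega$. We write
$N_is=\sum_jN_i^js_j$ and $\chi^{N_i}=\prod_j\chi_j^{N_i^j}$, and we put
$$I_\chi=\{i\in I\mid\chi^{N_i}=1\},\qquad
E_J=\bigcap_{i\in J}E_i\quad(J\subset I),\qquad E_\emptyset=Y.$$
We only consider places where $h$ has good reduction.

For $y\in\bar Y(k)$, let $I(y)=\{i\mid y\in\bar E_i\}$. Choose local
equations $z_i$ of the $\bar E_i$ at $y$, and write
$\bar f_j\circ\bar h=\varepsilon_j\prod_{i\in I(y)}z_i^{N_i^j}$ with
$\varepsilon_j$ a unit. Put $\Omega_\chi(y)=\prod_j\chi_j(\varepsilon_j(y))$
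if $I(y)\subset I_\chi$, and $\Omega_\chi(y)=0$ otherwise. Integration over
each residue class of $Y(R_\gP)$ gives Denef's formula
(\cite{DenefBour}, \cite[Section 6]{Nicaise}):
\begin{equation}\label{denef}
q^nZ_\Phi(F,\chi;s)=\sum_{y\in\bar Y(k)}\Phi(\bar h(y))\,\Omega_\chi(y)
\prod_{i\in I(y)}\frac{q-1}{q^{\nu_i+N_is}-1}.
\end{equation}

\subsection{Reduction}
Fix a valuation ring $\go$ of $\bar\Q$ whose maximal ideal $\gp$ contains
$p$, and an embedding of $k$ in $\go/\gp=\bar\F_p$. For $\lambda\in\Q^r$, we
substitute $q^{-s_j}=q^{\lambda_j}u_j$, so that $|u_j|=1$ corresponds to
$\Re(s_j)=-\lambda_j$. Put
$$a_i=\nu_i-N_i\lambda.$$
The factor of \eqref{denef} indexed by $i$ becomes
$(q-1)/(q^{a_i}u^{-N_i}-1)$. It lies in the localization of $\go[u]$ at
$\gp\go[u]$, and its image in the residue field $\bar\F_p(u)$ is
\begin{equation}\label{factors}
1\ \text{ if }a_i>0,\qquad 0\ \text{ if }a_i<0,\qquad
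1+\frac1{u^{N_i}-1}\ \text{ if }a_i=0.
\end{equation}
Hence $q^nZ_\Phi(F,\chi;s)$ has a reduction
$$\bar Z_\lambda(u)\in\bar\F_p(u_1,\dots,u_r),$$
whose definition does not involve $h$. Put
$I_0=\{i\in I_\chi\mid a_i=0\}$ and $I_-=\{i\in I_\chi\mid a_i<0\}$.
Expanding the products gives
\begin{equation}\label{reduced}
\bar Z_\lambda(u)=\sum_{J\subset I_0}C_J\prod_{i\in J}\frac1{u^{N_i}-1},
\qquad
C_J=\sum_{\substack{y\in\bar E_J(k)\\ I(y)\cap I_-=\emptyset}}
\Phi(\bar h(y))\,\Omega_\chi(y)\bmod\gp .
\end{equation}

\begin{defn}
An affine hyperplane $H\subset\C^r$ is a \emph{unit polar hyperplane} of
$Z_\Phi(F,\chi;s)$ if the rational points $-\lambda$ of $H$ for which
$\bar Z_\lambda$ is not a Laurent polynomial are Zariski dense in $H$. If
$r=1$, we speak of a \emph{unit pole}.
\end{defn}

The next lemma shows that this agrees with the introduction.

\begin{lem}\label{gamma}
Let $r=1$ and $c\in\Q_{>0}$. Let $\gamma_c(m)q^{-cm}$ be the contribution of
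the poles with real part $-c$ to the coefficient of $q^{-ms}$ in
$q^nZ_\Phi(F,\chi;s)$. Then $\gamma_c(m)\in\go$ for all $m\geq0$, and $-c$
is a unit pole if and only if $\gamma_c(m)\notin\gp$ for some $m$.
\end{lem}

\begin{proof}
Take $\lambda=c$. By \eqref{denef}, we can write $q^nZ_\Phi=A/(Q_0Q_1)$ with
$A\in\go[u]$ and
$$Q_0=\prod_{a_i=0}(u^{N_i}-1),\qquad
Q_1=\prod_{a_i>0}(u^{N_i}-q^{a_i})\prod_{a_i<0}(1-q^{-a_i}u^{N_i}).$$
Since $Q_1$ reduces to a monomial, it is a unit in the finite $\go$-algebra
$\go[u]/(Q_0)$. Let $P\in\go[u]$ represent $AQ_1^{-1}$, with
$\deg P<\deg Q_0$. Then $P/Q_0=\sum_m\gamma_c(m)u^m$ is the polar part in
question. Its coefficients lie in $\go$. They all lie in $\gp$ if and only
if $\bar P=0$, that is, if and only if $\bar Q_0$ divides $\bar A$. This
says that $\bar Z_c$ is a Laurent polynomial.
\end{proof}

\begin{example}\label{example}
Let $n\geq3$, $m\geq2$, $d=m+n$, and
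$f=(x_1+\dots+x_n)^mx_1\cdots x_n$. Blowing up the origin gives an embedded
resolution. Let $p=1+ld$ be prime, let $\chi(x)\equiv x^{-l}$ modulo $\gp$,
and let $\Phi$ be the characteristic function of the origin of $\F_p^n$.
Then
$$p^nZ_\Phi(f,\chi;s)=\frac{G}{p^{n+ds}-1},\qquad
G=\sum_{x\in\F_p^n,\ f(x)\neq0}\chi(f(x)).$$
Modulo $\gp$, the number $G$ is the sum over $\F_p^n$ of
$(\sum x_i)^{ln}\prod x_i^{p-1-l}$, a form of degree $n(p-1)$. Only the
monomial $\prod x_i^{p-1}$ contributes, so
$G\equiv(-1)^n(ln)!/(l!)^n\not\equiv0$. Thus $-n/d$ is a unit pole. The log
canonical threshold is $1/m<n/d$. It is the only remarkable number of $f$ in
the sense of \cite{BLSZ}, because the component of multiplicity $m$ meets a
component of multiplicity $1$ on the resolution.
\end{example}

\section{Alexander modules and the log canonical model}\label{alex}

\subsection{Alexander modules}\label{modules}
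We use the transcendental definition; see \cite[Section 5]{Nicaise} for the
comparison with the \'etale one. For $\xi\in D(\C)$, let $U_\xi$ be the
complement of $D$ in a small ball around $\xi$. Let $\mathcal L$ be the
tautological rank one local system of $\C[\Z^r]$-modules on $(\C^*)^r$. The
Alexander modules of $F$ at $\xi$ are
$$\mathcal A^i_{F,\xi}=H^i(U_\xi,F^*\mathcal L).$$
Their supports are closed subsets of the character torus $(\C^*)^r$, and by
constructibility only finitely many different supports occur. These modules
are the cohomology of a perfect complex, whose fiber at a character $\tau$
computes the cohomology of the rank one local system $F^*\mathcal L_\tau$.
So $\tau$ lies in $\bigcup_i\Supp\mathcal A^i_{F,\xi}$ if and only if
$H^*(U_\xi,F^*\mathcal L_\tau)\neq0$.

For a rational affine hyperplane $H$, the set
$$\Exp(H)=\{(e^{2\pi\sqrt{-1}s_1},\dots,e^{2\pi\sqrt{-1}s_r})\mid s\in H\}$$
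is a translated subtorus of codimension one. Loeser's conjecture
\cite[Section 4]{Nicaise} predicts that, for almost all $\gP$ and every
polar hyperplane $H$, it lies in the support of an Alexander module.

\subsection{Log canonical models}\label{models}
We use the terminology of \cite{KM}. Let $\Delta_X$ be a $\Q$-divisor with
support $D$ and coefficients in $(0,1]$. On a birational model over $X$, we
take as boundary the strict transform of $\Delta_X$ plus the reduced
exceptional divisor. The log canonical model of $(X,\Delta_X)$ is the unique
projective birational model $S\to X$ such that $(S,\Delta_S)$ is log
canonical and $K_S+\Delta_S$ is ample over $X$. It exists by \cite{OX}, it
is defined over $K$, and it is an isomorphism over $X\setminus D$.

For small $\epsilon>0$, the pair $(S,\Delta_S-\epsilon\dv(f_1\cdots f_r))$
is klt. So, for each component $B$ of $\Delta_S$ over $K$, the algebra
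$\bigoplus_{m\geq0}\cO_S(mB)$ is finitely generated. This can be checked
over $\C$, where it is a standard consequence of \cite{BCHM}. Its Proj is a
small modification of $S$ on which $B$ is $\Q$-Cartier \cite[Lemma 6.2]{KM}.
Doing this for each component in turn, we obtain a projective birational
morphism $\rho:W\to X$ over $K$, an isomorphism over $X\setminus D$, with
the following properties:
\begin{itemize}
\item $W\to S$ is small, and $\Supp\Delta_W=\rho^{-1}(D)$;
\item $(W,\Delta_W)$ is log canonical, and $K_W+\Delta_W$ is nef over $X$;
\item every component of $\Delta_W$ over $K$ is $\Q$-Cartier.
\end{itemize}
We then choose the embedded resolution in the form $h=\rho\circ g$, with
$g:Y\to W$. We write $\Delta=\sum\delta_iE_i$ for the boundary on $Y$, so
that $\delta_i=1$ whenever $E_i$ is exceptional over $X$. A component $B$ of
$\Delta_W$ is identified with its strict transform on $Y$, and we write
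$N_B$, $\nu_B$, $a_B$, $\delta_B$ accordingly.

When $\Delta_X=D$, the components of $\Delta_S$, or equivalently of
$\Delta_W$, are called the \emph{retained divisors}, following \cite{BSZ}.
They depend only on $(X,D)$.

\begin{theorem}[Budur--Shi--Zuo {\cite[Theorem 1.3]{BSZ}}]\label{bsz}
Let $f$ be a non-zero regular function with non-empty zero locus on a smooth
irreducible complex variety, and let $B$ be a retained divisor of
$\dv(f)_{\rm red}$. Then $-\nu_B/\ord_B(f)$ is a root of $b_f$.
\end{theorem}

\subsection{}
We can now state our main result.

\begin{theorem}\label{main}
For almost all finite places $\gP$, the following holds for all $\chi$,
$\Phi$ and $\gp$. Let $H$ be a unit polar hyperplane of $Z_\Phi(F,\chi;s)$.
\begin{enumerate}
\item[(i)] There is a retained divisor $B$ such that $\chi^{N_B}=1$ and $H$
is given by $N_Bs+\nu_B=0$.
\item[(ii)] There are $\xi\in D(\C)$ and $i\geq0$ such that
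$\Exp(H)\subset\Supp\mathcal A^i_{F,\xi}$.
\item[(iii)] If $F=(f)$ and $H=\{-c\}$, then $b_f(-c)=0$. Equivalently,
$b_f(-c)\neq0$ implies $\gamma_c(m)\in\gp$ for all $m$.
\end{enumerate}
\end{theorem}

\section{A vanishing theorem}\label{van}

\subsection{}
In this section we work over $\C$, with the notation of \ref{models}. We
write $\sim_W$ for $\Q$-linear equivalence modulo pull-backs of $\Q$-Cartier
divisors on $W$. It is preserved by push-forward along birational
contractions over $W$.

We will use Kawamata--Viehweg vanishing in the following form. Let $V$ be a
$\Q$-factorial klt variety, $(V,\Lambda)$ a log canonical pair, and
$\varphi:V\to V_0$ a projective morphism. Then, for every integral Weil
divisor $L$,
\begin{equation}\label{KV}
L-(K_V+\Lambda)\text{ is $\varphi$-ample}\quad\Longrightarrow\quad
R^i\varphi_*\cO_V(L)=0\text{ for }i>0.
\end{equation}
This is \cite[Theorem 1-2-5]{KMM}, applied to the klt pair
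$(V,(1-\epsilon)\Lambda)$.

\begin{defn}\label{adm}
Let $V\to W$ be projective and birational, with $V$ a $\Q$-factorial klt
variety, and let $(V,\Delta)$ be log canonical. An integral Weil divisor $L$
on $V$ is \emph{admissible} for $\Delta$ if there are $\Q$-divisors $\Gamma$
and $\Theta$ such that
$$L\sim_WK_V+\Gamma,\qquad\Theta\sim_WK_V+\Delta,\qquad
0\leq\Gamma+\eta\Theta\leq\Delta$$
for all sufficiently small $\eta\geq0$.
\end{defn}

\begin{lem}\label{step}
Let $V\dashrightarrow V'$ be a step of a $(K_V+\Delta)$-minimal model
program over $W$, and let $\pi$, $\pi'$ be the morphisms to $W$. Denote
push-forwards to $V'$ by a prime. If $L$ is admissible for $\Delta$, then
$L'$ is admissible for $\Delta'$, and
$$R\pi_*\cO_V(L)\cong R\pi'_*\cO_{V'}(L').$$
These isomorphisms are compatible with inclusions $L_1\leq L_2$ of
admissible divisors.
\end{lem}

\begin{proof}
The variety $V'$ is $\Q$-factorial and klt, and $(V',\Delta')$ is log
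canonical. So $\Gamma'$ and $\Theta'$ show that $L'$ is admissible.

Let $\varphi:V\to V_0$ be the extremal contraction. For small rational
$\eta>0$, the pair $(V,\Gamma+\eta\Theta)$ is log canonical, and
$$L-(K_V+\Gamma+\eta\Theta)\sim_W-\eta(K_V+\Delta)$$
is $\varphi$-ample. By \eqref{KV}, $R^i\varphi_*\cO_V(L)=0$ for $i>0$.

Suppose that $\varphi$ contracts a prime divisor $P$, so that $V'=V_0$.
Write $L-\varphi^*L'=eP$. This divisor is numerically equivalent over $V'$
to the exceptional divisor $K_V+\Gamma-\varphi^*(K_{V'}+\Gamma')$, hence
equal to it. Denoting log discrepancies by $A$, we get
$$e+1\geq A(P;V',\Gamma')\geq A(P;V',\Delta')>A(P;V,\Delta)\geq0,$$
where the strict inequality is \cite[Lemma 3.38]{KM}. If a rational function
$\sigma$ satisfies $\dv\sigma+L'\geq0$ on an open subset of $V'$, then
$\dv\sigma+L\geq eP$ above that subset. The left side is integral and
$e>-1$, so it is effective. Therefore
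$R\varphi_*\cO_V(L)=\cO_{V'}(L')$.

Suppose now that $\varphi$ is small, with flip $\varphi':V'\to V_0$. Then
$\varphi_*\cO_V(L)$ and $\varphi'_*\cO_{V'}(L')$ are the same divisorial
sheaf. It remains to show that $R^i\varphi'_*\cO_{V'}(L')=0$ for $i>0$, and
we may assume that $V_0$ is affine. By \cite[Lemma 3.38]{KM}, no log
canonical center of $(V',\Delta')$ lies in the exceptional locus of
$\varphi'$. The same then holds for $(V',\Gamma')$. Let $H$ be an ample
Cartier divisor on $V'$. Off the exceptional locus, $\cO_{V'}(-H)$ is
generated by its global sections. So there is an effective $G\sim-H$
containing no log canonical center of $(V',\Gamma')$. For small
$\epsilon>0$, the pair $(V',\Gamma'+\epsilon G)$ is log canonical, and
$$L'-(K_{V'}+\Gamma'+\epsilon G)\sim_W\epsilon H.$$
We conclude by \eqref{KV}.

In both cases, the isomorphism comes from an equality of subsheaves of the
function field on $V_0$. This gives the compatibility.
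\end{proof}

\subsection{}
We return to $g:Y\to W$ and $\Delta=\sum\delta_iE_i$. A divisor that is
irreducible over $K$ may split over $\C$; this plays no role below.

\begin{theorem}\label{vanishing}
Let $\Gamma=\sum c_iE_i$ and $\Theta=\sum\theta_iE_i$ be $\Q$-divisors, let
$M$ be an integral divisor on $Y$, and let $B$ be a component of $\Delta_W$
over $K$. Assume that
\begin{enumerate}
\item[(a)] $M+\Gamma\sim_W0$ and $\Theta\sim_WK_Y+\Delta$;
\item[(b)] $0\leq c_i\leq\delta_i$, with $\theta_i\geq0$ if $c_i=0$, and
$\theta_i\leq0$ if $c_i=\delta_i$;
\item[(c)] $c_B>0$, and $\theta_B<0$ if $c_B=\delta_B$.
\end{enumerate}
Let $G$ be the sum of the $E_i$ with $g(E_i)\subset B$ and $c_i=0$. Then
$$Rg_*\bigl(\cO_Y(M)|_G\bigr)=0.$$
\end{theorem}

\begin{proof}
Put $L_1=K_Y-M$ and $L_2=L_1+G$. By (a) and (b), $L_1$ is admissible for
$\Delta$, by means of $(\Gamma_1,\Theta_1)=(\Gamma,\Theta)$. Since $c_B>0$,
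the components of $G$ are $g$-exceptional, and have coefficient $1$ in
$\Delta$. Put
$$\Gamma_2=\Gamma+G\leq\Delta,\qquad\Theta_2=\Theta-\kappa\,g^*B,$$
with $\kappa$ large. Along each component of $g^*B$, the coefficient of
$\Gamma_2$ is positive and that of $\Theta_2$ is negative. Along the other
$E_i$, nothing has changed. So $L_2$ is admissible as well. We will run two
minimal model programs which, together, contract $G$.

First run a $(K_Y+\Delta)$-minimal model program over $W$, with scaling.
Subtracting a small multiple of $\dv(f_1\cdots f_r)$ makes the pair klt
without changing the class of $K_Y+\Delta$, and $g$ is birational. So the
program terminates, by \cite[Corollary 1.4.2]{BCHM}, with a model
$g_1:Y_1\to W$. Since $(W,\Delta_W)$ is log canonical, the divisor
$K_Y+\Delta-g^*(K_W+\Delta_W)$ is effective and $g$-exceptional. Its
push-forward to $Y_1$ is nef over $W$, hence zero by the negativity lemma
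\cite[Lemma 3.39]{KM}. Keeping the same letters for push-forwards, we find
that on $Y_1$,
$$K_{Y_1}+\Delta\sim_W\Theta_1\sim_W\Theta_2\sim_W0.$$

It follows that $L_l\sim_WK_{Y_1}+\Gamma_l^*$ for $l=1,2$, where
$\Gamma_l^*=\Gamma_l+\eta\Theta_l$ and $\eta>0$ is small and rational. We
have $0\leq\Gamma_l^*\leq\Delta$. Let $B_1$ be the strict transform of $B$
on $Y_1$. By (c), the coefficient of $\Gamma_l^*$ along $B_1$ lies strictly
between $0$ and $\delta_B$. Choose a rational $\epsilon>0$ such that both
coefficients are less than $\delta_B-\epsilon$, and put
$\Delta^*=\Delta-\epsilon B_1$. Then $K_{Y_1}+\Delta^*\sim_W-\epsilon B_1$,
and the pairs $(\Gamma_l^*,-\epsilon B_1)$ show that $L_1$ and $L_2$ are
admissible for $\Delta^*$.

Now run a $(K_{Y_1}+\Delta^*)$-minimal model program over $W$, with scaling.
It terminates for the same reason, with a model $Y_2$. The divisor
$$\epsilon(g_1^*B-B_1)\sim_WK_{Y_1}+\Delta^*$$
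is effective and exceptional over $W$, so it is contracted on $Y_2$, again
by the negativity lemma. Thus every $g$-exceptional component of $g^*B$ has
been contracted. In particular, $L_1=L_2$ on $Y_2$.

Applying Lemma \ref{step} to each step of the two programs, we see that the
natural map $Rg_*\cO_Y(L_1)\to Rg_*\cO_Y(L_2)$ is an isomorphism. By
Grothendieck duality, so is $Rg_*\cO_Y(M-G)\to Rg_*\cO_Y(M)$. Its cone is
$Rg_*(\cO_Y(M)|_G)$.
\end{proof}

\section{A formula for the local zeta function modulo $p$}\label{form}

\subsection{}
Let $\cQ$ be a coherent sheaf on a scheme $V$ of finite type over $k=\F_q$.
A $q$-linear endomorphism of $\cQ$ is an additive map $\phi$ with
$\phi(a\sigma)=a^q\phi(\sigma)$. It acts $k$-linearly on cohomology and on
the fiber $\cQ(y)$ at each $y\in V(k)$. If $V$ is projective, Fulton's trace
formula \cite{Fulton} states that
$$\sum_{y\in V(k)}\Tr(\phi,\cQ(y))=\sum_i(-1)^i\Tr(\phi,H^i(V,\cQ)).$$
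We need its well-known relative form, and include the argument.

\begin{lem}\label{trace}
Let $g:V\to V_0$ be a projective morphism of schemes of finite type over
$k$, and let $\phi$ be a $q$-linear endomorphism of a coherent sheaf $\cQ$
on $V$. For every $w\in V_0(k)$,
$$\sum_{y\in g^{-1}(w)(k)}\Tr(\phi,\cQ(y))
=\sum_i(-1)^i\Tr\bigl(\phi,(R^ig_*\cQ)(w)\bigr).$$
\end{lem}

\begin{proof}
Call the intersection of the images of the powers of $\phi$ the stable part.
On a finite-dimensional space, $\phi$ has the same trace as on the stable
part. Let $\gm$ be the ideal of $w$. If $q^e\geq l$, then $\phi^e$ induces a
map $\cQ/\gm\cQ\to\cQ/\gm^l\cQ$. So the transition maps of the system
$H^i(V,\cQ/\gm^l\cQ)$ are bijective on stable parts. The same holds for the
system $R^ig_*\cQ/\gm^lR^ig_*\cQ$. Both consist of finite groups, and they
have the same limit, compatibly with $\phi$, by the theorem on formal
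functions. Hence $H^i(V,\cQ/\gm\cQ)$ and $(R^ig_*\cQ)(w)$ have isomorphic
stable parts. Now apply Fulton's formula on $g^{-1}(w)$.
\end{proof}

\subsection{}\label{chars}
Given $\chi$, let $0\leq e_j<q-1$ be the integer such that
$\chi_j(x)\equiv x^{e_j}$ modulo $\gp$, and put $\mu=(e_j/(q-1))_j$. Then
$i\in I_\chi$ if and only if $N_i\mu\in\Z$. For $\Sigma\subset I_\chi$, put
$$M_\Sigma=\sum_{i\in I}\lfloor N_i\mu\rfloor E_i-\sum_{i\in\Sigma}E_i,
\qquad
\Gamma_\Sigma=\sum_{i\in I}\{N_i\mu\}E_i+\sum_{i\in\Sigma}E_i,$$
where braces denote the fractional part. The sum
$M_\Sigma+\Gamma_\Sigma=\sum_j\mu_j\dv(f_j\circ h)$ is $\Q$-principal. The
coefficient of $\Gamma_\Sigma$ is $1$ on $\Sigma$, is $0$ on
$I_\chi\setminus\Sigma$, and lies strictly between $0$ and $1$ on
$I\setminus I_\chi$.

\begin{prop}\label{fiber}
Fix $\Delta_X$ and $g:Y\to W$ as in \ref{models}. For almost all $\gP$, the
following holds for all $\chi$ and $\Sigma\subset I_\chi$. Let $B$ be a
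component of $\Delta_W$, and suppose that $M_\Sigma$, $\Gamma_\Sigma$ and
$B$ satisfy the hypotheses of Theorem \ref{vanishing} for some $\Theta$.
Then, for every $w\in\bar B(k)$,
$$\sum_{\substack{y\in\bar g^{-1}(w)(k)\\ I(y)\cap\Sigma=\emptyset}}
\Omega_\chi(y)\equiv0\pmod\gp.$$
\end{prop}

\begin{proof}
Since $\mu\in[0,1)^r$, only finitely many sheaves $\cQ=\cO_Y(M_\Sigma)|_G$
occur as $\gP$, $\chi$, $\Sigma$ and $B$ vary. They are defined over $K$,
and $Rg_*\cQ=0$ by Theorem \ref{vanishing}. After inverting finitely many
primes, their models are flat over the base and still have vanishing direct
images in all degrees. So $R\bar g_*\bar\cQ=0$ outside a finite set of
places that does not depend on $\chi$, $\Sigma$ or $\Theta$. Enlarging this
set, we may assume that $\bar g^{-1}(\bar B)$ is, as a set, the union of the
$\bar E_i$ with $g(E_i)\subset B$.

Define a $q$-linear operator on rational functions on $\bar Y$ by
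$$\phi(\sigma)=\sigma^q\prod_j(\bar f_j\circ\bar h)^{e_j}.$$
Let $m_i$ and $c_i$ be the coefficients of $M_\Sigma$ and $\Gamma_\Sigma$.
At a point $y\in\bar Y(k)$, the local generator $\sigma=\prod z_i^{-m_i}$ of
$\cO(\bar M_\Sigma)$ satisfies
\begin{equation}\label{local}
\phi(\sigma)=\sigma\prod_j\varepsilon_j^{e_j}
\prod_{i\in I(y)}z_i^{(q-1)c_i}.
\end{equation}
The same computation, at arbitrary points, shows that $\phi$ preserves
$\cO(\bar M_\Sigma)$ and $\cO(\bar M_\Sigma-\bar G)$. So it acts on
$\bar\cQ$. By \eqref{local}, its trace on the fiber of $\cO(\bar M_\Sigma)$
at $y$ is the residue of $\Omega_\chi(y)$ if $I(y)\cap\Sigma=\emptyset$, and
is zero otherwise.

Let $y$ lie above $w$. Then $y\in\bar E_i$ for some $i$ with
$g(E_i)\subset B$. If the above trace is non-zero, then $c_i=0$, so that
$y\in\bar G$. Hence the sum in the statement is congruent to
$\sum_y\Tr(\phi,\bar\cQ(y))$, which vanishes by Lemma \ref{trace}.
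\end{proof}

\subsection{}
Now take $\Delta_X=D$, so that $\Delta=E$. Given $\chi$ and $\lambda$, we
call an index $i\in I_0$ \emph{essential} if $E_i$ has log discrepancy zero
with respect to $(W,\Delta_W)$, and if every retained divisor $B$ containing
$g(E_i)$ satisfies $\chi^{N_B}=1$ and $a_B=0$. Let $I_{\rm ess}$ be the set
of essential indices.

\begin{theorem}\label{formula}
For almost all $\gP$, and for all $\chi$, $\Phi$, $\gp$ and
$\lambda\in\Q^r$,
$$\bar Z_\lambda(u)=\sum_{J\subset I_{\rm ess}}C_J
\prod_{i\in J}\frac1{u^{N_i}-1}.$$
In particular, $\bar Z_\lambda$ is constant unless some retained divisor $B$
satisfies $\chi^{N_B}=1$ and $\nu_B=N_B\lambda$.
\end{theorem}

\begin{proof}
Put $D_\lambda=\sum_j\lambda_j\dv(f_j)$. We have
$$K_Y+E-h^*(K_X+D_\lambda)=\sum_ia_iE_i,\qquad
K_W+\Delta_W-\rho^*(K_X+D_\lambda)=\sum_Ba_BB.$$
Comparing the two gives
\begin{equation}\label{disc}
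a_i=A(E_i;W,\Delta_W)+\sum_B\ord_{E_i}(g^*B)\,a_B .
\end{equation}
Here the log discrepancy is non-negative, and $\ord_{E_i}(g^*B)$ is positive
if $g(E_i)\subset B$ and zero otherwise.

Call a retained divisor $B$ \emph{bad} if $\chi^{N_B}\neq1$ or $a_B<0$. If
$i\in I_0$ and $g(E_i)$ lies in no bad divisor, then all terms on the right
of \eqref{disc} are non-negative. They must all vanish, so $i$ is essential.
In view of \eqref{reduced}, it therefore suffices to prove that $C_J=0$
whenever $J\subset I_0$ contains an index $i$ with $g(E_i)$ in a bad divisor
$B$.

For $J'\subset J$, put $\Sigma=I_-\cup J'$ and $\Theta=\sum a_iE_i$. We
check the hypotheses of Theorem \ref{vanishing} for $M_\Sigma$ and
$\Gamma_\Sigma$. Condition (a) is clear. If $c_i=0$, then
$i\in I_\chi\setminus I_-$, so $a_i\geq0$. If $c_i=1$, then $i\in\Sigma$, so
$a_i\leq0$. This is (b). If $\chi^{N_B}\neq1$, then $0<c_B<1$. Otherwise
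$a_B<0$ and $c_B=1$. This is (c).

By inclusion and exclusion, for every $w\in\bar B(k)$,
\begin{equation}\label{incl}
\sum_{\substack{y\in\bar E_J(k),\ \bar g(y)=w\\ I(y)\cap I_-=\emptyset}}
\Omega_\chi(y)
=\sum_{J'\subset J}(-1)^{|J'|}
\sum_{\substack{y\in\bar g^{-1}(w)(k)\\ I(y)\cap(I_-\cup J')=\emptyset}}
\Omega_\chi(y),
\end{equation}
and this lies in $\gp$ by Proposition \ref{fiber}. Since $\bar E_J$ lies
above $\bar B$, and $\Phi\circ\bar h$ is constant on the fibers of $\bar g$,
we get $C_J=0$.

The last assertion follows because each $g(E_i)$ lies in at least one
retained divisor.
\end{proof}

\section{Proof of the monodromy conjecture modulo $p$}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{formula}, a Zariski dense subset of $H$ is covered by the
finitely many hyperplanes $N_Bs+\nu_B=0$ with $B$ retained and
$\chi^{N_B}=1$. So $H$ is one of them, which proves (i). Assertion (iii)
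follows from (i), Theorem \ref{bsz} applied to a geometric component of $B$,
and Lemma \ref{gamma}.

To prove (ii), let $m\in\Z_{>0}^r$ and $f=\prod_jf_j^{m_j}$. The reduced
zero divisor of $f$ is $D$, so $B$ is retained for $f$. By Theorem
\ref{bsz}, $-c=-\nu_B/(N_Bm)$ is a root of $b_f$. By the theorem of
Malgrange and Kashiwara, $\zeta=\exp(-2\pi\sqrt{-1}\,c)$ is an eigenvalue of
the monodromy on the cohomology of the Milnor fiber of $f$ at some point
$\xi\in D(\C)$. So is its complex conjugate $\zeta^{-1}$. The Wang sequence
of the Milnor fibration now gives
$$H^*(U_\xi,f^*\mathcal L_\zeta)\neq0.$$
We have $f^*\mathcal L_\zeta=F^*\mathcal L_\tau$ for
$\tau=(\zeta^{m_1},\dots,\zeta^{m_r})=\Exp(-cm)$. By \ref{modules}, $\tau$
lies in the support of an Alexander module of $F$.

As $m$ varies, the points $-\nu_Bm/(N_Bm)$ are dense in
$H\cap\mathbb R_{<0}^r$, a non-empty open subset of the real points of $H$.
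A holomorphic function on $H$ that vanishes there is zero. So the
corresponding characters $\tau$ are Zariski dense in $\Exp(H)$. Since
$\Exp(H)$ is irreducible, and the supports are closed and finite in number,
one of them contains $\Exp(H)$.
\end{proof}

\section{The trivial character}\label{triv}

\subsection{}
For the trivial character, a smaller boundary $\Delta_X$ gives a complete
answer. It is a version of the Koll\'ar--Shokurov connectedness principle
for point counts. Let $F=(f)$. For $x\in\bar D(k)$, put
$$c_x=\min\{\nu_i/N_i\mid x\in\bar h(\bar E_i)\}.$$
By good reduction, this is the log canonical threshold of $\bar f$ at $x$.

\begin{theorem}\label{trivial}
For almost all $\gP$, the following holds. Let $\chi$ be trivial, and let
$\Phi$ be the characteristic function of a point $x\in\bar D(k)$. Then
$-c_x$ is a unit pole of $Z_\Phi(f,\chi;s)$, and it is the only one.
\end{theorem}

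\begin{proof}
We first fix $\lambda\in\Q_{>0}$ and prove that, for almost all $\gP$,
\begin{equation}\label{zero}
\bar Z_\lambda=0\quad\text{whenever }c_x<\lambda .
\end{equation}
Let $\Delta_X$ be obtained from $\lambda\dv(f)$ by replacing the
coefficients larger than $1$ by $1$. Take $W$ and $Y$ as in \ref{models}.
This change of resolution affects neither $\bar Z_\lambda$ nor, for almost
all $\gP$, the numbers $c_x$. Put
$$\Theta=K_Y+\Delta-h^*(K_X+\lambda\dv(f)).$$
Then $\theta_i=a_i$ if $E_i$ is $h$-exceptional, and $\theta_i=\min(a_i,0)$
otherwise.

The divisor $\Theta_W=g_*\Theta$ is nef over $X$, and $\rho_*\Theta_W\leq0$.
By the negativity lemma, $\Theta_W\leq0$, and every fiber of $\rho$ that
meets $\Supp\Theta_W$ is contained in it \cite[Lemma 3.39]{KM}. Outside
$\rho(\Supp\Theta_W)$, the pair $(X,\lambda\dv(f))$ is crepant to
$(W,\Delta_W)$, hence log canonical. Therefore
$$\rho^{-1}(h(E_i))\subset\Supp\Theta_W\quad\text{whenever }a_i<0,$$
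and this remains true modulo almost all $\gP$. So, if $c_x<\lambda$, each
$w\in\bar\rho^{-1}(x)(k)$ lies on the reduction of a component $B$ with
$\theta_B<0$, and then $a_B<0$.

Let $I_-\subset\Sigma\subset I_-\cup I_0$. Since $\mu=0$, we have
$\Gamma_\Sigma=\sum_{i\in\Sigma}E_i$. On $\Sigma$ we have $\delta_i=1$ and
$\theta_i\leq0$, while $\theta_i\geq0$ off $\Sigma$. So the hypotheses of
Theorem \ref{vanishing} hold for $M_\Sigma$, $\Gamma_\Sigma$, $\Theta$ and
$B$. By Proposition \ref{fiber} and \eqref{incl}, all $C_J$ vanish,
including $C_\emptyset$. This proves \eqref{zero}.

Now fix one embedded resolution. For each of its finitely many ratios
$c=\nu_i/N_i$, choose a rational $c'>c$ with no ratio in $(c,c']$. We apply
\eqref{zero} to all these numbers $c$ and $c'$. If $\lambda$ is not a ratio,
or if $\lambda<c_x$, then $\bar Z_\lambda$ is constant by \eqref{reduced}.
Hence $-c_x$ is the only possible unit pole.

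Take $\lambda=c=c_x$. No $\bar E_i$ with $a_i<0$ meets $\bar h^{-1}(x)$, so
$$\bar Z_c(u)=\sum_{y\in\bar h^{-1}(x)(k)}\
\prod_{i\in I(y)\cap I_0}\frac{u^{N_i}}{u^{N_i}-1}.$$
Its value at $u=0$ counts the points $y$ with $I(y)\cap I_0=\emptyset$. By
\eqref{factors} this value is $\bar Z_{c'}$, which is zero. Its value at
$u=\infty$ counts all points of $\bar h^{-1}(x)(k)$. Since
$R\bar h_*\cO_{\bar Y}=\cO_{\bar X}$ for almost all $\gP$, this number is
$1$ modulo $p$, by Lemma \ref{trace}. A Laurent polynomial that is finite at
$0$ and at $\infty$ is constant. So $\bar Z_c$ is not a Laurent polynomial,
and $-c_x$ is a unit pole.
\end{proof}

\end{document}
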